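# Riemann–Roch equals Bohr–Sommerfeld for integrable systems with nondegenerate singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton and Miranda showed that quantization by the sheaf of leafwise flat sections becomes infinite-dimensional and polarization dependent in the presence of hyperbolic singularities. We construct a finite-dimensional quantization for real polarizations with nondegenerate, non-splitting singularities, in every dimension and of every Williamson type. We prove that its virtual dimension is the Riemann–Roch number, and hence is independent of the polarization. Its degree-zero part has one state for each Bohr–Sommerfeld fibre, singular or not. Only hyperbolic fibres contribute in higher degree. In particular, without hyperbolic singularities the Riemann–Roch number is exactly the number of Bohr–Sommerfeld fibres.

## 1. Introduction

### 1.1 Previous results

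Let $(M^{2n},\omega)$ be a closed symplectic manifold, and let $L$ be a Hermitian line bundle with a connection of curvature $-2\pi\mathrm i\omega$. Kähler or spin$^c$ quantization has virtual dimension
$$RR(M,L)=\int_M e^{\omega}\,\mathrm{Td}(M).$$
A fibre $F$ of a real polarization is *Bohr–Sommerfeld* if $L|_F$ has a nonzero parallel section. Independence of polarization predicts that these fibres account for $RR(M,L)$. The following was known.

* For regular Lagrangian fibrations, the cohomology of the sheaf of flat sections counts Bohr–Sommerfeld fibres (Śniatycki [S]). Their number is $RR$ (Andersen [A]; see also [FFY1, Ku, HKY]).
* Fujita, Furuta and Yoshida localized $RR$ to the Bohr–Sommerfeld and singular fibres. They evaluated the local terms for surfaces [FFY1], and proved $RR=\#BS$ for locally toric fibrations in dimension four [FFY2, Theorem 9.23]. The general locally toric case is mentioned as a possible extension in [HKY].
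* The equality has been checked in special families: toric manifolds, Gelfand–Cetlin systems [GS], moduli of flat connections [JW], and elliptic K3 surfaces (see [N, Ha]).
* In the singular case sheaf cohomology does not give $RR$. It misses elliptic Bohr–Sommerfeld fibres [H], and it has infinite-dimensional contributions from hyperbolic [HM] and focus-focus [MPS] fibres. Mir and Miranda [MM] proposed a finite-dimensional model, which they note depends on the polarization.

### 1.2 Setting

We use the convention $\iota_{X_f}\omega=-df$. A Poisson-commuting map $f=(f_1,\dots,f_n)$ is *nondegenerate* at a point if it has a *normal form chart* centred there. This is a Darboux chart in which $df=A\,dq$ for an invertible smooth matrix $A$, and which is a product of the following blocks:

* regular: $q=x$;
* elliptic: $q=\pi(x^2+y^2)$;
* hyperbolic: $q=xy$;
* focus-focus: $q=x_1y_1+x_2y_2$ and $q'=2\pi(x_1y_2-x_2y_1)$.

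We take this Vey–Eliasson normal form as the definition; see [KO, §1.2] for its relation to the Cartan subalgebra condition. The *centre* of a block is the locus where its coordinates vanish. *Orbits* are orbits of the $\mathbb R^n$-action generated by $f$.

**Definition.** A *nondegenerate real polarization* is a partition of $M$ into compact connected *fibres*, with the following property. Near each fibre $F$, the fibres are the components of the levels of an everywhere nondegenerate Poisson-commuting map $f$, with $f(F)=0$, such that:

**(NS)** At all points of all compact orbits in $F$, normal form charts can be chosen with the same indexed list of blocks, so that for each non-regular index $j$ the function $f_j$ vanishes on the centre of the block containing $j$.

This is the standard non-splitting condition, which says that the bifurcation diagram near $F$ is that of the linear model ([Z, Definition 6.3], [BF, Definition 9.7]). It holds automatically for surfaces, locally toric fibrations and almost toric four-manifolds. We write $r,k_e,k_h,k_f$ for the numbers of regular, elliptic, hyperbolic and focus-focus blocks of $F$.

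### 1.3 Results

We attach a graded vector space to each fibre $F$.

1. The bundle $L|_F$ is flat. Extend it to a flat unitary bundle $L_0$ near $F$.
2. Move $F$ slightly off the elliptic and focus-focus critical values, staying on the hyperbolic ones. This gives a nearby fibre $F'$ (§4.3).
3. A neighbourhood of $F'$ has a *product model* $(V_1\times\dots\times V_n)/\Gamma$ with $\Gamma$ finite (Proposition 5.1). Each $V_k$ is an oriented surface: either an annulus or a neighbourhood of a saddle level of a Morse function. At most $k_h$ of them are not annuli. The pullback of $L_0$ is a product $\boxtimes L_k$ of flat line bundles.
4. Give $V_k$ a complex structure invariant under $\Gamma$ and, near the ends, under rotation. Cap the ends with discs to get a closed Riemann surface $\Sigma_k$. Let $\bar L_k$ be the line bundle of holomorphic sections of $L_k$ that are bounded near the centres of the discs (Deligne's extension).

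Set
$$Q_F^q=H^q\bigl(\Sigma_1\times\dots\times\Sigma_n,\ \bar L_1\boxtimes\dots\boxtimes\bar L_n\bigr)^\Gamma,\qquad \chi(Q_F)=\sum_q(-1)^q\dim Q^q_F .$$

**Theorem 1.** *For every nondegenerate real polarization of $(M,\omega,L)$:*

1. *$Q_F=0$ for all but finitely many fibres, so $Q=\bigoplus_F Q_F$ is finite-dimensional.*
2. *$Q_F^0$ is the space of parallel sections of $L|_F$, and $Q_F^q=0$ for $q>k_h$.*
3. *$\chi(Q_F)$ does not depend on the choices made, and*
$$\sum_F\chi(Q_F)=RR(M,L).$$

**Theorem 2.** *If there are no hyperbolic blocks, then $RR(M,L)$ equals the number of Bohr–Sommerfeld fibres, each singular one counted once.*

Theorem 2 follows at once from Theorem 1. It covers locally toric and toric-focus fibrations in all dimensions, including all semitoric and almost toric four-manifolds. If $M$ is Kähler and the higher cohomology of $L$ vanishes, it gives $\dim H^0(M,L)=\#BS$. To my knowledge it is new already for locally toric fibrations in dimension six.

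The contributions are explicit. Let $g_k$ be the genus of $\Sigma_k$. Let $e^{2\pi\mathrm i\theta_{k,b}}$, with $0\le\theta_{k,b}<1$, be the holonomies along the ends of $V_k$, oriented as its boundary. Then $\deg\bar L_k=-\sum_b\theta_{k,b}$. So when $\Gamma$ is trivial,
$$\chi(Q_F)=\prod_{k=1}^n\Bigl(1-g_k-\sum_b\theta_{k,b}\Bigr).\tag{1}$$
In general one averages products of holomorphic Lefschetz numbers over $\Gamma$.

**Example.** The paper [HM] compares two polarizations of the sphere of area $d$. Rotation has $d+1$ Bohr–Sommerfeld fibres, counting the poles. The Euler top has a saddle fibre whose complement consists of four discs, of areas $a_1,\dots,a_4$. These discs contain $\sum\lceil a_b\rceil$ Bohr–Sommerfeld fibres. By (1), the saddle fibre contributes $1-\sum(\lceil a_b\rceil-a_b)$. The total is again $d+1$. A saddle fibre can thus contribute without being Bohr–Sommerfeld, so the higher-degree terms are necessary.

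Theorem 1 is an equality of virtual dimensions; we do not construct a unitary map between quantizations. Splitting fibres and degenerate singularities are not treated.

**Method and credit.** Localizing an index with locally defined torus actions is the idea of [FFY1, FFY2]. We use a different, zeroth-order perturbation, with an estimate modelled on Tian–Zhang [TZ]. The estimate lets us push the local index off elliptic and focus-focus fibres, in analogy with shift desingularization [MS]. The logarithmic periods in §3 follow a classical pattern (compare [VN]). Proposition 5.1 strengthens Zung's topological decomposition [Z] of hyperbolic fibres so that it controls the symplectic form and the circle actions.

## 2. A local index

Let $X$ be a manifold partitioned into compact fibres. A set is *saturated* if it is a union of fibres. A smooth function is *basic* if it is constant on fibres. We assume that every neighbourhood of a fibre supports a basic bump function equal to $1$ near that fibre. Basic partitions of unity then exist.

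A *datum* on $X$ consists of:

* an almost Hermitian structure, and a Hermitian line bundle $L$ with connection;
* finitely many fibre-preserving circle actions on saturated open sets $U_a$, with generators $Z_a$ of period one, together with lifts to $L$ that commute on overlaps and preserve all these structures;
* basic cutoffs $\rho_a\ge0$ supported in $U_a$.

We may shrink $U_a$ to any saturated neighbourhood of the support of $\rho_a$. Invariant structures are then obtained by applying in turn the commuting operators $1-\chi_a+\chi_a\mathrm{Av}_a$. Here $\mathrm{Av}_a$ is averaging over the circle and $\chi_a$ is a basic cutoff.

Define the *moment* $\mu_a$ by $\mathcal L_{Z_a}=\nabla_{Z_a}+2\pi\mathrm i\mu_a$ on $L$. Call $a$ *active* at $m$ if $\rho_a(m)>0$. The point $m$ is *tame* if some index is active there and one of the following holds.

**(T1)** $0<\mu_a(m)<1$ for all active $a$.

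**(T2)** The nonzero active vectors $Z_a(m)$ are linearly independent. If all active vectors vanish, then all active $\mu_a(m)$ vanish and $\sum\rho_a(m)Z_a$ has a negative weight on $T_mX$.

Let $D$ be the spin$^c$ Dirac operator on $\Lambda^{0,*}T^*X\otimes L$, and let $\mathrm{cl}$ denote Clifford multiplication. Over $U_a$, the operator $A_a=\mathcal L_{Z_a}/2\pi\mathrm i$ has integer spectrum and commutes with $D$. Put
$$\epsilon_a=\operatorname{sgn}(A_a-\tfrac12),\qquad B=\sum_a\rho_a\,\mathrm i\,\mathrm{cl}(Z_a)\,\epsilon_a .$$
The operator $B$ is odd, symmetric and locally bounded. It preserves smoothness and commutes with basic functions.

**Lemma 2.1.** *Let $E$ be a compact saturated set of tame points. There are $c,w_0,\eta>0$ such that*
$$\|(D+wB)s\|^2\ge c\int w|s|^2$$
*whenever $w\ge w_0$ is a basic function on a saturated open set, $|dw|\le\eta w^{3/2}$, and $s$ is compactly supported in the intersection of that set with $E$.*

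*Proof.* A basic partition of unity $\sum\chi_i^2=1$ localizes the left side with an error $O(\|s\|^2)$, which is absorbed when $w_0$ is large. So we may assume that each circle either is defined on the whole region considered or has $\rho_a=0$ there. Decompose $s$ into joint eigenspaces of the $\epsilon_a$. On each of them $B=\mathrm i\,\mathrm{cl}(Y)$ for the vector field $Y=\sum\rho_a\epsilon_aZ_a$.

Put $\nu_a=(1+\epsilon_a)/2$. Then
$$DB+BD=\mathrm i\sum_i\mathrm{cl}(e_i)\mathrm{cl}(\nabla_{e_i}Y)-2\mathrm i\nabla_Y=4\pi\sum_a\rho_a\epsilon_a(A_a-\nu_a)+H,$$
where $H$ is a bundle endomorphism. Each $\epsilon_a(A_a-\nu_a)$ is nonnegative.

We claim that at each zero $m\in E$ of $Y$,
$$H+\|\nabla Y\|_1>0,\tag{2}$$
where $\|\cdot\|_1$ is the trace norm.

Let $\xi=\sum\rho_a(m)\epsilon_aZ_a$, and let $\lambda_j$ be its weights on $T_mX$. At $m$ we have $\nabla Y=G_0+G_1$, with $G_0=\nabla\xi$ and $G_1=\sum\epsilon_a\,d\rho_a\otimes Z_a$. Invariance under $\xi$ gives $G_0G_1=G_1G_0=0$. Since $G_0$ is skew, it follows that
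$$\|\nabla Y\|_1=4\pi\sum|\lambda_j|+\|G_1\|_1.$$
By the singular value decomposition, the Clifford term of $G_1$ has norm at most $\|G_1\|_1$.

Let $n_j\in\{0,1\}$ count the factor $d\bar z_j$ in a form. The Clifford term of $G_0$ is $4\pi\sum\lambda_j(1-2n_j)$, and $\mathcal L_\xi$ acts on forms at $m$ by $-2\pi\mathrm i\sum\lambda_jn_j$. Hence
$$H+\|\nabla Y\|_1\ \ge\ 4\pi\sum_a\rho_a\epsilon_a(\nu_a-\mu_a)+4\pi\sum_j\bigl(\lambda_j(1-n_j)+|\lambda_j|\bigr).$$
The last sum is at least $\sum_j\max(\lambda_j,0)$.

Under (T1) the first sum is positive. Under (T2), $Y(m)=0$ forces all active vectors, and hence all active moments, to vanish. The first sum is then positive unless all active $\epsilon_a$ equal $-1$. In that case some $\lambda_j>0$. This proves (2).

By polar decomposition and a partition of unity, choose an endomorphism field $S$ with $\|S\|^2\le1-\kappa$, for some $\kappa>0$, such that $H+\operatorname{tr}(S\nabla Y)>0$ at all zeros of $Y$ in $E$. By compactness, $H+\operatorname{div}(SY)\ge2c-C|Y|$ on $E$, for some $c,C>0$. Integration by parts gives
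$$\|\nabla s\|^2+\int w^2|SY|^2|s|^2\ge\int\operatorname{div}(wSY)\,|s|^2 .$$
Combining this with the Lichnerowicz formula, we get
$$\|(D+wB)s\|^2\ge\int\bigl(\kappa w^2|Y|^2+2cw-Cw|Y|-C|dw||Y|-C\bigr)|s|^2 .$$
The bracket is at least $2cw-C'(1+\eta^2w)$. Take $\eta$ small and $w_0$ large. ∎

Now suppose that the datum is tame outside a compact saturated set $K$. Choose a compactly supported basic function $\phi:X\to[0,1]$ that is positive on $K$. On $\{\phi>0\}$ put
$$\mathcal D_t=\phi^{1/2}D\phi^{1/2}+t\phi^{-1}B .$$
The *index* of the datum is the graded index of $\mathcal D_t$ for large $t$. Formally this is a germ at $t=\infty$, and equalities of indices are meant for all sufficiently large $t$. The indices we compute will turn out to be constant.

**Proposition 2.2.** *For large $t$ the operator $\mathcal D_t$ is essentially self-adjoint and Fredholm. Its index is independent of $\phi$ and has these properties.*

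(a) *If $X$ is closed, it equals $RR(X,L)$.*

(b) *It is additive over disjoint unions, and unchanged on restricting to a saturated neighbourhood of $K$.*

(c) *It is constant in smooth families of data that have fixed lifted circle actions and are tame outside $K$.*

*The same holds for the $\Gamma$-invariant part of the index when a finite group $\Gamma$ preserves the datum. For a free action, that part is the index of the quotient.*

*Proof.* For a bump function $\beta$, the cutoffs $\beta(i^{-1}\log\phi)$ are basic and compactly supported, and their commutators with $\mathcal D_t$ are $O(1/i)$. With elliptic regularity, this gives essential self-adjointness.

With $w=t\phi^{-2}$ we have $\mathcal D_ts=(D+wB)(\phi s)-\frac12\mathrm{cl}(d\phi)s$ and $|dw|\le Ct^{-1/2}w^{3/2}$. Take basic functions with $\psi^2+\chi^2=1$, where $\psi=1$ near $K$ and $\psi$ has compact support in $\{\phi>0\}$. Lemma 2.1 gives
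$$\|\mathcal D_ts\|^2\ge ct\|\chi s\|^2-C\|s\|^2 .\tag{3}$$
By Rellich's lemma, $\mathcal D_t$ is Fredholm for large $t$.

Suppose two data and their functions $\phi$ agree near $K$. Take $\psi$ supported where they agree. Form $\mathcal D=\mathcal D_t\oplus(-\mathcal D_t')$, with the grading of the second summand reversed. Let $\Sigma$ be $\psi$ times the exchange of the summands. It is odd and relatively compact, and $\mathcal D\Sigma+\Sigma\mathcal D$ is bounded independently of $t$. By (3),
$$\|(\mathcal D+\sqrt t\,\Sigma)s\|^2\ge ct\|\chi s\|^2+t\|\psi s\|^2-C\sqrt t\,\|s\|^2 .$$
So this operator is invertible for large $t$, and the two indices agree.

Now take a family of data and of functions $\phi$, with parameter $u\in[0,1]$. At the point $m$, use the parameter value $u\psi(m)$ instead of $u$. Tameness is a pointwise condition, so it is preserved. The operators now vary continuously and only over a compact set, so their index is constant. At $u=1$ they agree near $K$ with the other end of the original family.

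This proves (c) and independence of $\phi$, and (b) follows. For (a), take $\phi=1$ and note that $B$ is bounded. All of these constructions can be made $\Gamma$-invariant. ∎

## 3. Geometry near a fibre

Fix a fibre $F$. Call a point *generic* if its normal form has no hyperbolic or focus-focus block. We use two results of Zung [Z, Propositions 3.2 and 3.5, Theorem 6.1].

**(Z1)** $F$ has finitely many orbits, and the closure of each contains a compact orbit. Generic orbits are diffeomorphic to $T^{r+k_f}\times\mathbb R^{k_h+k_f}$.

**(Z2)** A neighbourhood of $F$ carries an effective, fibre-preserving Hamiltonian action of a torus $T$ of dimension $r+k_e+k_f$.

We also use an elementary fact. In a normal form chart, a first integral $g$ satisfies $dg=\sum g_j\,dq_j$, where the $g_j$ are first integrals. If $g$ vanishes on the centre of a singular block, then $g=uq$ or $g=uq+u'q'$, where $u,u'$ are first integrals. For a hyperbolic block this follows by division from $x\partial_xg=y\partial_yg$. For the other singular blocks, $g$ is a smooth function of $q$ (or of $q,q'$) and the remaining coordinates, and Hadamard's lemma applies.

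A *periodic field* on a saturated open set is a field $\sum\tau_lX_{f_l}$, with basic coefficients, whose time-one flow is the identity. Any two periodic fields commute. The holonomy of $L$ along the orbits of a periodic field is locally $e^{2\pi\mathrm i\mu}$, where $\mu$ is a Hamiltonian of the field. On regular fibres this is the Arnold–Liouville theorem, and it extends by density.

Write the indices of a focus-focus block as $(j,j')$, corresponding to $(q,q')$. Let $P$ consist of the regular indices, the elliptic indices and the indices $j'$. Let $N$ consist of the remaining indices.

**Lemma 3.1.** *Near $F$ there are basic functions $h_1,\dots,h_n$ vanishing on $F$, with $dh=C\,df$ for an invertible matrix $C$, such that the following hold.*

(i) *The $X_{h_k}$, $k\in P$, are periodic and form a basis of $\mathfrak t=\mathrm{Lie}\,T$.*

(ii) *Every point near $F$ has a normal form chart whose singular blocks are among those of $F$. In that chart:*

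* *$h_j=q_j$ for an elliptic block;*
* *$h_j=uq_j$ for a hyperbolic block;*
* *$h_j=uq_j+u'q_{j'}$ and $h_{j'}=\pm q_{j'}$ for a focus-focus block.*

*Here $u,u'$ are first integrals and $u>0$.*

*Proof.* For a basic $g$, write $dg=\sum c_l\,df_l$, and let $[g]\in\mathbb R^n$ be the value of $c$ on $F$. Identify $\mathfrak t$ with the space of its Hamiltonians vanishing on $F$. Let $m$ lie on a compact orbit. If $g\in\mathfrak t$ and $[g]=0$, then $X_g$ vanishes at $m$ with nilpotent linearization. Since $T$ is compact, $g=0$.

The isotropy algebra $\mathfrak t_m$ has dimension at least $k_e+k_f$, and its elements have imaginary eigenvalues. So for each elliptic index or index $j'$, call it $k$, some $h_k\in\mathfrak t$ has the same $dq$-coefficients at $m$ as $q_k$. The difference $h_k-q_k$ generates part of a local compact torus action and has nilpotent linearization. Thus $h_k=q_k$ near $m$.

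By (NS), $[h_k]$ spans the intersection of $[\mathfrak t]$ with the coordinate line or plane of its block. Since $h_k$ has minimal period one, it is independent of $m$ up to sign. In the elliptic case the sign is locally constant along $F$, hence constant.

Complete these functions to a basis of periodic Hamiltonians in $\mathfrak t$. For $j\in N$ put $h_j=f_j$, first exchanging $f_j$ and $f_{j'}$ if $[f_j]$ is proportional to $[h_{j'}]$. The change $(x,y)\mapsto(y,-x)$ in a block adjusts the sign of $u$. This proves (ii) near the compact orbits. By (Z1), the flows transport it to all of $F$. ∎

In particular, $X_{h_l}(m)=0$ exactly when $l$ belongs to a block that is singular at $m$. The other vectors $X_{h_l}(m)$ are linearly independent.

Let $\Delta$ be the set of $c\in\mathbb R^n$ with $|c|_\infty<\varepsilon$ and with $c_j\ge0$ for elliptic $j$. Take a neighbourhood $U$ on which $h:U\to\Delta$ is proper and $h^{-1}(0)=F$. We shrink $\varepsilon$ as needed.

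For each generic orbit $O\subset F$, choose a section $\sigma_O:\Delta\to U$ of $h$ through a point $m_O\in O$. We take it continuous, and smooth in the non-elliptic variables. Every fibre in $U$ meets one of these finitely many sections. Indeed, in a chart one can move along the fibre to a point near a generic point of $F$, and then apply the flows.

**Lemma 3.2.** (i) *Let $F''\subset U$ be a fibre over $c$. Suppose that $c'\in\Delta$ is close enough to $c$, and that $c'_j=0$ for every hyperbolic $j$ with $c_j=0$. Then exactly one fibre near $F''$ lies over $c'$. Every loop in $F''$ is homotopic in $U$ to a loop in that fibre.*

(ii) *For $j\in N$ let $K_j=\{m\in F: dh_j(m)=0\}$. Every trajectory of $X_{h_j}$ in $F$ converges to a point of $K_j$ in each time direction. The time it spends outside a given neighbourhood of $K_j$ is uniformly bounded.*

*Proof.* (i) Take a chart centred on $F''$. Where the hyperbolic $q_j$ vanish, the remaining components of $h$ are a locally invertible function of the remaining components of $q$. So in the chart, $\{h=c'\}$ is a level of $q$ whose hyperbolic factors are crosses. This level is connected, and it converges to the part of $F''$ in the chart as $c'\to c$. Cover the connected set $F''$ by finitely many such charts.

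(ii) Put $(z,w)=(x,y)$ in a hyperbolic block, and $(z,w)=(x_1+\mathrm ix_2,\,y_1-\mathrm iy_2)$ in a focus-focus block. Near $K_j$ we have $zw=0$ on $F$, and there the flow is $(e^{-\lambda t}z,e^{\lambda t}w)$ with $\operatorname{Re}\lambda>0$.

All compact orbits lie in $K_j$. So by (Z1), each point of $F\setminus K_j$ has a neighbourhood in $F$ that tends uniformly to $K_j$ in at least one time direction. Such a point cannot lie in the limit set of a trajectory. Hence all limit sets lie in $K_j$. The local form now gives locally uniform convergence in both directions, and compactness gives the bound. ∎

A *period* of $\sigma_O$ is a continuous function $\tau(c)\in\mathbb R^n$ such that the time-one flow of $\sum\tau_l(c)X_{h_l}$ fixes $\sigma_O(c)$.

**Lemma 3.3.** *Let $T''$ be the torus of the fibre through $\sigma_O(c)$. Every germ of a period at $c$ is induced by a unique element of $\mathfrak t''_{\mathbb Q}$. In particular, every periodic field near a fibre lies in the Lie algebra of its torus.*

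*Proof.* A germ is determined by its value at $c$, because small periods vanish on the nearby regular fibres. That value fixes $\sigma_O(c)$ and acts trivially on the elliptic blocks. By (Z1), such vectors form a lattice of rank $r''+k_f''+k_e''$. By (Z2), the integral lattice of $T''$ gives a subgroup of the same rank. ∎

We shall also use *unique continuation*: on a connected set, a field with a periodic multiple vanishes identically if it vanishes on an open subset.

**Proposition 3.4.** *For each $j\in N$ there is a periodic field $Z_j=\sum_l\tau_{jl}X_{h_l}$ on $U\cap\{h_j\ne0\}$ such that:*

(i) *$\operatorname{sgn}(h_j)\tau_{jj}\to+\infty$ as $h\to0$, while $\tau_{jl}$ is bounded for $l\in N\setminus\{j\}$;*

(ii) *the orbits of $Z_j$ are homotopic, within their fibres, to loops of uniformly bounded length.*

*Proof.* It suffices to treat $h_j>0$, since we may replace $h_j$ by $-h_j$. Put $\Delta^+=\Delta\cap\{c_j>0\}$.

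*Step 1: a period of each section.* Follow $X_{h_j}$ from $m_O$ towards its limit in $K_j$. In a chart centred at the limit, stop at a point with $w=0$ and $|z|=a$.

The flows of this block are $(e^{-t}z,e^tw)$, where $t$ is real for a hyperbolic block and complex for a focus-focus block. On $h_j>0$ we have $zw\notin(-\infty,0]$, so we may take $t=\log(a^2/zw)$. This gives the *passage*
$$(z,w)\longmapsto(z^2w/a^2,\ a^2/z).$$
It extends smoothly across $w=0$ and carries $O$ to a generic orbit leaving $K_j$.

This defines a permutation of the generic orbits, whose inverse is obtained by reversing time. So finitely many passages, joined by flows for constant times, compose to a smooth germ $\Phi$ that fixes $m_O$.

On $h_j\ge0$ the germ $\Phi$ preserves $h$ and commutes with the flows. In the normal form at $m_O$ it therefore translates the regular blocks and rotates the elliptic ones. Since $\Phi$ is smooth, the amounts are continuous functions of $h$ up to $h_j=0$. Undoing them closes the path.

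We obtain a period $\tau^O$ on $\Delta^+$, represented by loops of bounded length, with
$$\tau^O_l=\sum_{\text{passages}}\log\frac{a^2}{|zw|}\cdot\frac{\partial q_j}{\partial h_l}+O(1).$$
By Lemma 3.1(ii), $\partial q_j/\partial h_j>0$, and $\partial q_j/\partial h_l=O(|zw|)$ for $l\in N\setminus\{j\}$. So $\tau^O$ has the asymptotics in (i).

*Step 2: gluing.* For generic orbits $O,O'$, let $E$ be the closed set of $c\in\Delta^+$ for which $\sigma_O(c)$ and $\sigma_{O'}(c)$ lie in the same fibre. By Lemma 3.2(i), if $c\in E$ then $E$ contains the segment from $c$ to its projection on the $c_j$-axis. It then contains the whole positive half-axis. So $E$ is connected, and $E\ne\emptyset$ defines an equivalence relation on generic orbits.

A fibre over that half-axis has all the singular blocks of $F$ except block $j$, as one sees in a chart at a compact orbit. Its torus therefore has dimension $\dim T+1$. By Lemma 3.3, for equivalent $O,O'$ the associated fields near such a fibre satisfy
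$$\tau^O=\lambda\tau^{O'}+\xi,\qquad\lambda\in\mathbb Q,\quad\xi\in\mathfrak t_{\mathbb Q}.$$
Comparing $j$-th components gives $\lambda>0$.

Fix one $O$ in each class, and replace each $\tau^{O'}$ by $\lambda\tau^{O'}+\xi$. By Lemma 3.3, these define germs of smooth fields along all the fibres that the sections meet. By unique continuation, the germs agree over each connected set $E$. So they glue to a field on $\{h_j>0\}$. Clearing denominators gives $Z_j$. ∎

Shrink $U$ so that
$$\operatorname{sgn}(h_j)\tau_{jj}>\sum_{l\in N\setminus\{j\}}|\tau_{jl}|\quad\text{on }\{h_j\ne0\}.\tag{4}$$

## 4. Localization, and removal of elliptic and focus-focus blocks

### 4.1 The local index of a fibre

Call a fibre *resonant* if every periodic field defined near it has trivial holonomy on it.

A *strict datum* uses the prequantum bundle, an $\omega$-compatible almost complex structure, and periodic fields $Z_a$. Each $Z_a$ must have a Hamiltonian $\mu_a:U_a\to(0,1)$ such that $e^{2\pi\mathrm i\mu_a}$ is its holonomy. Kostant's formula $\nabla_{Z_a}+2\pi\mathrm i\mu_a$ then gives commuting lifts of the circle actions.

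Every non-resonant fibre lies in the domain of such a field. By (T1), a strict datum is tame wherever some circle is active. Invariant compatible almost complex structures exist, and any two are homotopic: average a metric and use polar decomposition.

Suppose that no fibre near $F$, except possibly $F$, is resonant. Let $\iota(F,L)$ be the index of a strict datum on a small neighbourhood of $F$ that is tame outside a compact set.

This number is independent of the choices. Given two such data, turn on additional circles until both are tame outside the same small neighbourhood of $F$. Then restrict them to a common domain and interpolate their cutoffs linearly. Proposition 2.2 applies at each step.

### 4.2 Frames

In a normal form chart centred on $F$, the fibre $F$ is a finite union of isotropic linear subspaces. Radial parallel transport therefore trivializes $L$ by a section that is parallel along $F$. These sections define the flat bundle $L_0$ near $F$.

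Patching the resulting local isomorphisms gives a unitary identification
$$L=(L_0,\nabla^0-2\pi\mathrm i\alpha),\qquad d\alpha=\omega,$$
where $\alpha$ vanishes along all Lipschitz curves in $F$.

For a periodic field $Z$, let $I_Z$ be the integral of $\alpha$ over its orbits. It is a Hamiltonian for $Z$. Write the holonomy of $L_0$ along these orbits as $e^{2\pi\mathrm i\theta_Z}$, with $\theta_Z\in[0,1)$ locally constant.

A *frame* at $F$ consists of basic functions $g_1,\dots,g_n$ with common zero set $F$, and periodic fields $Z_k$ on $\{g_k\ne0\}$, such that:

**(F1)** at each point, the $Z_k$ defined there are linearly independent;

**(F2)** at each point close to $F$ but not on it, some $Z_k$ satisfies $0<I_{Z_k}<1-\theta_{Z_k}$.

The *flat datum* of a frame uses an $\omega$-compatible almost complex structure, the flat bundle $L_0$, and the lifts with moments $\theta_{Z_k}$. Its cutoffs are any basic functions supported in the sets $\{g_k\ne0\}$ that have no common zero outside a compact set. By (T2) and Proposition 2.2, its index is independent of the cutoffs and of the size of the neighbourhood.

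**Lemma 4.1.** *If $F$ has a frame, then no other fibre near $F$ is resonant, and $\iota(F,L)$ is the index of the flat datum.*

*Proof.* The holonomy of $L$ along $Z_k$ is $e^{2\pi\mathrm i\mu_k}$, where $\mu_k=\theta_{Z_k}+I_{Z_k}$. So (F2) gives the first claim. It also lets us choose the cutoffs supported where $0<\mu_k<1$, which gives a strict datum.

Let $\varphi_t$ be the flow of $Z_k$, and put
$$u=\int_0^1\!\!\int_0^t\bigl(\alpha(Z_k)-I_{Z_k}\bigr)\circ\varphi_{t'}\,dt'\,dt .$$
Then $(\alpha+du)(Z_k)=I_{Z_k}$. Make the gauge change $\alpha\mapsto\alpha+d(\chi u)$, where $\chi$ is a basic cutoff equal to $1$ near the support of $\rho_k$. Do this for each $k$ in turn. Since the circles commute, later changes preserve the earlier identities.

Now the Kostant lifts equal the flat lifts. The connections $\nabla^0-2\pi\mathrm is\alpha$, for $0\le s\le1$, join the two data. This family is tame outside a compact set by (F1) and (T2). ∎

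### 4.3 The shift

Choose a small $\delta\in\Delta$ with $\delta_k>0$ for the elliptic indices and the indices $j'$, and with $\delta_k=0$ otherwise. By Lemma 3.2(i), $F'=h^{-1}(\delta)$ is a single fibre. It has only regular blocks and at most $k_h$ hyperbolic blocks.

Let $\alpha'$ be a primitive of $\omega$ near $F'$ that vanishes along $F'$. Put $L'=(L_0,\nabla^0-2\pi\mathrm i\alpha')$. This is a prequantum bundle near $F'$ whose flat part is the bundle $L_0$ coming from $F$.

**Proposition 4.2.** *Every fibre has a frame, and $\iota(F,L)=\iota(F',L')$.*

*Proof.* For $0\le s\le1$ put $g=h-s\delta$. Use the fields $Z_k=\operatorname{sgn}(g_k)X_{h_k}$ for $k\in P$, and the fields $Z_j$ of Proposition 3.4 for $j\in N$. By Lemma 3.1 and (4), the nonzero ones among these are linearly independent at every point of $U$. The fields $Z_j$ with $j\in N$ never vanish.

We claim that $s=0$ gives a frame at $F$, and that $s=1$ gives a frame at $F'$ for $L'$. Near the fibre in question none of the fields vanishes on its domain, so (F1) holds.

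For (F2), first note that every $I_{Z_k}$ tends to zero at the fibre. For $k\in P$ this holds because $I_{Z_k}=|g_k|$. For $k\in N$ it follows from Proposition 3.4(ii), since loops of bounded length subconverge to Lipschitz loops in the limit fibre. Each $\theta_{Z_k}$ takes finitely many values, so the upper bound in (F2) holds.

If some $g_k$ with $k\in P$ is nonzero, then $I_{Z_k}>0$. Otherwise choose $j\in N$ with $|g_j|$ maximal. Along the appropriate path $t\mapsto\sigma_O(s\delta+tg)$, $0<t\le1$, inequality (4) gives
$$\frac d{dt}I_{Z_j}=\sum_{l\in N}\tau_{jl}\,g_l>0 .$$
Hence $I_{Z_j}>0$. This proves the claim.

By Lemma 4.1, it remains to compare the two flat data. On $U$ use the bundle $L_0$ and the cutoffs $\rho(|g_k|)$, where $\rho$ is positive exactly beyond a very small threshold. Regard $X_{h_k}$ and $-X_{h_k}$ as two fixed circles with disjoint cutoffs. Then only the cutoffs depend on $s$, and their common zeros stay in a compact subset of $U$.

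We check the remaining part of (T2). Suppose an active $Z_k$ vanishes at $m$. Then $m$ is at the centre of an elliptic or focus-focus block, so $h_k(m)=0$ and $g_k(m)<0$. Hence $Z_k=-X_{h_k}$. Its moment $\theta_{Z_k}$ is zero, since the orbit is a point. Its weights on that block are $-1$ in the elliptic case and $(1,-1)$ in the focus-focus case, and it acts trivially on the other blocks. So every positive combination of such fields has a negative weight.

Thus (T2) holds throughout the family, and Proposition 2.2 finishes the proof. ∎

By Lemma 4.1 and compactness, there are only finitely many resonant fibres. Choose a strict datum on $M$ that is tame outside small neighbourhoods of them. Proposition 2.2(a) and (b) give
$$RR(M,L)=\sum_{F\text{ resonant}}\iota(F,L).\tag{5}$$

## 5. Hyperbolic fibres

In this section $F$ has only regular blocks, indexed by $P$, and hyperbolic blocks, indexed by $N$.

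An *atom* is a connected symplectic surface $V$ with a proper function $h:V\to(-\varepsilon,\varepsilon)$ whose critical points, if any, are nondegenerate saddles on $h=0$. Its *rotation* is the circle action on $\{h\ne0\}$ obtained by rescaling $\operatorname{sgn}(h)X_h$ to have minimal period one. It runs along the ends in the boundary orientation.

**Proposition 5.1.** *A neighbourhood of $F$ has a product model. That is, it is diffeomorphic, preserving fibres, to $(V_1\times\dots\times V_n)/\Gamma$, where the $(V_k,h_k)$ are atoms and the finite group $\Gamma$ acts freely by products of automorphisms of atoms. Moreover:*

**(P1)** *if $\omega_V$ is the product form, then $(1-s)\omega+s\omega_V$ is symplectic for $0\le s\le1$;*

**(P2)** *there is a frame $(h_k,Z_k)$ at $F$ such that $Z_k$ generates the rotation of $V_k$ on $|h_k|>\varepsilon/3$.*

*Proof. Step 1: maps to hyperbolic atoms.* Fix $j\in N$. A *cross chart* at a point of $K_j$ is a pair of functions $(x,y)$ that vanish there and satisfy $xy=h_j$ and $X_xy>0$. Cross charts exist by Lemma 3.1. Any two are related by $\pm(e^{-u}x,e^uy)$ for a smooth function $u$.

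The signs define a double cover of a neighbourhood of $K_j$ in $F$. Off $K_j$ it is trivialized by the sign of $x+y$, so it extends over $F$. Pass to a finite connected Galois cover $\tilde U\to U$ on which all these double covers are trivial.

Each component $v$ of $\tilde K_j$ now has four connected arms in $\tilde F$, two incoming and two outgoing. By Lemma 3.2(ii), the flow of $X_{h_j}$ pairs the outgoing arms bijectively with the incoming ones.

For each $v$ take a cross $\{|x|,|y|<2,\ |xy|<\varepsilon\}$. Glue paired arms by $(x,y)\mapsto\pm(x^2y,1/x)$ on $\frac12<|x|<2$. This map preserves $xy$ and $dx\wedge dy$. The result is an atom $V_j$ on which the deck group acts. Let $\xi_j$ be its Hamiltonian field.

Near each point of $\tilde F$ there is a map to $V_j$ that preserves $h_j$. At points of $\tilde K_j$ use a cross chart. Elsewhere use $\pm(1,h_j)$ in the arm at which the trajectory arrives.

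Along $\tilde F$, any two such maps differ by the flow of $\xi_j$ for a unique germ of smooth time. So we can patch them with a partition of unity and average over the deck group. After shrinking $U$, this gives an equivariant map $p_j:\tilde U\to V_j$ that preserves $h_j$ and is a cross chart at critical points.

*Step 2: maps to annuli.* Let $k\in P$. In each normal form chart, a linear combination $t_k$ of the regular coordinates satisfies $X_{h_l}t_k=\delta_{kl}$ on $F$, for all $l$. The differences of these functions are locally constant on $F$. They define classes in $H^1(F;\mathbb R)$ dual to the circles $X_{h_k}$, $k\in P$.

These circles are therefore independent in rational homology. So there are smooth maps $\vartheta_k:U\to\mathbb R/\mathbb Z$ of degree $d\,\delta_{kl}$ on the circle $X_{h_l}$, for some integer $d>0$. Put $V_k=(-\varepsilon,\varepsilon)\times\mathbb R/\mathbb Z$, with form $dh\wedge d\vartheta$ and $\xi_k=\partial_\vartheta$. Let $p_k=(h_k,\vartheta_k)$.

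*Step 3: averaging.* Define smooth functions $a_{kl}$ by $dp_k(X_{h_l})=a_{kl}\,\xi_k$.

Let $\varphi_t$ be the flow of a combination of the $X_{h_l}$ with basic coefficients. Then $p_k\circ\varphi_t=\exp(u_t\xi_k)\,p_k$, with $u_t$ smooth and $u_0=0$. Replace $p_k$ by $\exp(u\xi_k)\,p_k$, where $u=\chi\,t_0^{-1}\int_0^{t_0}u_t\,dt$ and $\chi$ is a basic cutoff. Since $\varphi_t$ commutes with each $X_{h_l}$, this replaces $a_{kl}$ by
$$(1-\chi)\,a_{kl}+\chi\,\frac1{t_0}\int_0^{t_0}a_{kl}\circ\varphi_t\,dt .$$
These operations commute and preserve upper and lower bounds on the $a_{kl}$.

First average over the flows of all the $X_{h_l}$, with $\chi=1$ and with $t_0$ a large, sufficiently divisible integer.

* For $l\in P$, the $l$-th column on $\tilde F$ becomes $d\,\delta_{kl}$. For the rows $k\in N$ this uses that $\xi_k$ has no nonconstant periodic orbit on the saddle level.
* For $l\in N$, on $\tilde K_l$ we have $a_{ll}>0$, and $a_{kl}=0$ for $k\ne l$. By Lemma 3.2(ii), trajectories spend all but a bounded time near $\tilde K_l$.

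So for large $t_0$, and after shrinking $U$, there is $c>0$ with
$$a_{ll}>c,\qquad|a_{kl}|<c/n\quad(k\ne l).\tag{6}$$

Next average over each circle $Z_l$ of Proposition 3.4, replaced by a multiple that is periodic on $\tilde U$. Use a cutoff $\chi(h_l)$ that vanishes near $0$ and equals $1$ for $|h_l|\ge\varepsilon/3$. The bounds (6) persist.

*Step 4: nondegeneracy.* Let $p=(p_1,\dots,p_n)$ and $\omega_s=(1-s)\omega+s\,p^*\omega_V$. Then
$$\iota_{X_{h_l}}\omega_s=-\sum_k\bigl((1-s)\delta_{kl}+sa_{kl}\bigr)dh_k .$$
By (6), every principal submatrix of the matrix on the right is invertible.

At a point $m$, let $\Lambda$ be the span of the $X_{h_l}(m)$. The formula shows that $\Lambda$ meets the kernel of $\omega_s$ trivially, and that its $\omega_s$-orthogonal is $\ker dh$.

Now $\ker dh$ is the direct sum of $\Lambda$ and the hyperbolic blocks that are singular at $m$. On the sum of these blocks, $\omega_s$ is a sum of positive multiples of the forms $dx_j\wedge dy_j$, because the $p_j$ are cross charts. Hence $\omega_s$ is nondegenerate.

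In particular $p$ is a local diffeomorphism. It is proper, so it is a finite covering of $\prod V_k$.

*Step 5: the circles.* Let $Z$ be $X_{h_l}$ with $l\in P$, or $Z_l$ with $l\in N$. The average over $Z$ of the coefficient of $\xi_k$ in $dp_k(Z)$, multiplied by the period of $Z$, is a continuous period of $\xi_k$. If $k\in N\setminus\{l\}$ it must vanish, because the minimal period of $\xi_k$ tends to infinity as $h_k\to0$.

Where we have averaged over $Z$, the coefficient equals its average. So $p_*X_{h_l}=d\,\xi_l$ for $l\in P$. For $l\in N$, on $|h_l|>\varepsilon/3$, the field $p_*Z_l$ is a locally constant integer combination of the rotation of $V_l$ and the $\xi_k$ with $k\in P$. The coefficient of the rotation is positive by (4) and (6).

Choose characteristic subgroups of finite index in the groups $\pi_1V_k$ whose product lies in $\pi_1\tilde U$. Replace each $V_k$ by the corresponding cover. The group $\pi_1U$ acts on the universal cover by product maps, so it normalizes this product of subgroups. Thus $U=(\prod V_k)/\Gamma$, and Step 4 gives (P1).

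On $|h_l|>\varepsilon/3$, the rotation of $V_l$ now has the form $\lambda Z_l+\xi$. Here $Z_l$ is the field of the frame in Proposition 4.2, and $\lambda\in\mathbb Q_{>0}$ and $\xi\in\mathfrak t_{\mathbb Q}$ are locally constant, with $\xi=0$ if $l\in P$. By unique continuation, the same formula defines a periodic field on all of $\{h_l\ne0\}$.

These fields satisfy (F1). They also satisfy (F2), because the fields with $l\in N$ are needed only where all the $h_k$ with $k\in P$ vanish, and there $I_\xi=0$. This proves (P2). ∎

**Proposition 5.2.** *For any product model, and any prequantum bundle $L$ near $F$ with flat part $L_0$,*
$$\iota(F,L)=\sum_q(-1)^q\dim H^q\Bigl(\prod\Sigma_k,\ \boxtimes\bar L_k\Bigr)^\Gamma .$$

*Proof.* By Lemma 4.1 and (P2), $\iota(F,L)$ is the $\Gamma$-invariant index of a flat datum on $\prod V_k$ whose circles are the rotations. We take its cutoffs to be functions of $h_k$ supported in $|h_k|\ge\varepsilon/2$.

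These circles preserve both $\omega$ and $\omega_V$. By (P1) and Proposition 2.2(c), we may therefore replace the almost complex structure by the product complex structure.

Extend the datum to $\prod\Sigma_k$, with $\rho_k>0$ on the caps. In a holomorphic coordinate $z$ on a cap, the rotation is $z\mapsto e^{-2\pi\mathrm it}z$. Let $s$ be a multivalued parallel section of $L_k$, with holonomy $e^{2\pi\mathrm i\theta}$ along the rotation and $0\le\theta<1$. Then $z^\theta s$ is single-valued and generates $\bar L_k$.

This generator is killed by $\nabla^0_Z+2\pi\mathrm i\theta$. So the lift extends over the centre of the cap, with moment zero there. Extend the metric and connection invariantly.

The active circles act on different factors, and each has weight $-1$ at the centre of a cap. So (T2) holds at every added point. By Proposition 2.2(a) and (b), the index is the $\Gamma$-invariant part of the Dolbeault index of $\boxtimes\bar L_k$. ∎

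## 6. Proof of Theorem 1

Propositions 4.2 and 5.2 give
$$\chi(Q_F)=\iota(F',L')=\iota(F,L).$$
So $\chi(Q_F)$ is independent of all choices.

*Part 2.* We have $\deg\bar L_k=-\sum_b\theta_{k,b}\le0$. If the degree is zero, then $\bar L_k$ is unitary and flat on $\Sigma_k$, so its holomorphic sections are parallel. In all cases, therefore, $H^0(\Sigma_k,\bar L_k)$ is the space of parallel sections of $L_k$.

Hence $Q^0_F$ is the space of parallel sections of $L_0$ near $F'$. By Lemma 3.2(i), this is the space of parallel sections of $L|_F$.

If $V_k$ is an annulus, then $\Sigma_k=\mathbb P^1$. In that case $\bar L_k$ is $\mathcal O$ if $L_k$ is trivial and $\mathcal O(-1)$ otherwise, so $H^1=0$. The Künneth formula gives $Q_F^q=0$ for $q>k_h$.

*Part 1.* It suffices to show that $Q_F=0$ when $F$ is not resonant. Let $Z$ be a periodic field near $F$ with holonomy $\zeta\ne1$ on $F$. By Lemma 3.3 it lies in $\mathfrak t$, so it is defined near $F'$. By the same lemma, it lifts to a constant combination of the rotations of the annulus factors. Its time-one map is thus an element $\gamma\in\Gamma$ that acts trivially on the other factors.

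If $L_k$ is nontrivial on some annulus, then $Q_F=0$ by the Künneth formula. Otherwise $\boxtimes\bar L_k$ is pulled back from the product of the other factors, and $\gamma$ acts on its cohomology by the scalar $\zeta^{\pm1}$. There are no invariants, so again $Q_F=0$.

*Part 3.* Only resonant fibres contribute, so (5) gives
$$RR(M,L)=\sum_F\iota(F,L)=\sum_F\chi(Q_F).\qquad∎$$

## References

[A] J. E. Andersen, *Geometric quantization of symplectic manifolds with respect to reducible non-negative polarizations*, Comm. Math. Phys. 183 (1997).

[BF] A. V. Bolsinov, A. T. Fomenko, *Integrable Hamiltonian Systems: Geometry, Topology, Classification*, Chapman & Hall/CRC, 2004.

[FFY1] H. Fujita, M. Furuta, T. Yoshida, *Torus fibrations and localization of index I*, J. Math. Sci. Univ. Tokyo 17 (2010); arXiv:0804.3258.

[FFY2] H. Fujita, M. Furuta, T. Yoshida, *Torus fibrations and localization of index II*, arXiv:0910.0358.

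[GS] V. Guillemin, S. Sternberg, *The Gelfand–Cetlin system and quantization of the complex flag manifolds*, J. Funct. Anal. 52 (1983).

[H] M. D. Hamilton, *Locally toric manifolds and singular Bohr–Sommerfeld leaves*, arXiv:0709.4058.

[Ha] K. Hattori, *Spectral convergence in geometric quantization on K3 surfaces*, arXiv:2011.11833.

[HKY] M. D. Hamilton, Y. Karshon, T. Yoshida, *Integral-integral affine geometry, geometric quantization, and Riemann–Roch*, arXiv:2411.10348.

[HM] M. D. Hamilton, E. Miranda, *Geometric quantization of integrable systems with hyperbolic singularities*, arXiv:0808.0338.

[JW] L. C. Jeffrey, J. Weitsman, *Bohr–Sommerfeld orbits in the moduli space of flat connections and the Verlinde dimension formula*, Comm. Math. Phys. 150 (1992).

[KO] E. A. Kudryavtseva, A. A. Oshemkov, *Structurally stable non-degenerate singularities of integrable systems*, arXiv:2112.00130.

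[Ku] Y. Kubota, *The joint spectral flow and localization of the indices of elliptic operators*, arXiv:1410.5569.

[MM] P. Mir, E. Miranda, *Geometric quantization via cotangent models*, arXiv:2102.02699.

[MPS] E. Miranda, F. Presas, R. Solha, *Geometric quantization of semitoric systems and almost toric manifolds*, arXiv:1705.06572.

[MS] E. Meinrenken, R. Sjamaar, *Singular reduction and quantization*, Topology 38 (1999).

[N] Y. Nohara, *Lagrangian fibrations and theta functions*, arXiv:math/0604330.

[S] J. Śniatycki, *On cohomology groups appearing in geometric quantization*, in Differential Geometrical Methods in Mathematical Physics (Bonn, 1975), Springer.

[TZ] Y. Tian, W. Zhang, *An analytic proof of the geometric quantization conjecture of Guillemin–Sternberg*, Invent. Math. 132 (1998).

[VN] S. Vũ Ngọc, *On semi-global invariants for focus-focus singularities*, Topology 42 (2003).

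[Z] N. T. Zung, *Symplectic topology of integrable Hamiltonian systems, I: Arnold–Liouville with singularities*, Compositio Math. 101 (1996); arXiv:math/0106013.
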